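\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\tp}{top}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kA}{\mathcal A}
\newcommand{\kB}{\mathcal B}
\newcommand{\kC}{\mathcal C}
\newcommand{\kD}{\mathcal D}
\newcommand{\kE}{\mathcal E}
\newcommand{\kT}{\mathcal T}
\newcommand{\kX}{\mathcal X}
\newcommand{\De}{\Delta}
\newcommand{\Na}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\tka}{\tilde\kappa}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\per}{^{\mathrm{per}}}
\newcommand{\ver}{^{\mathrm{ver}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\Dg}{\kD_{gr}\kA}
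\newcommand{\Df}{\kD^{\mathrm{fd}}_{gr}\kA}

\begin{document}

\title{A short proof of Koszul duality\\ for extension algebras of standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drozd and Mazorchuk found a class of graded quasi-hereditary categories for
which the extension categories of standard and of costandard modules are
Koszul, Koszul dual to each other, and derived equivalent to the original
category. We deduce their theorem from one induction along tilting resolutions.
The proof uses two of their four conditions, and the equivalence is an explicit
$\Hom$ complex. Neither Rickard's theorem nor any Koszul duality theorem is
needed.
\end{abstract}

\section{Introduction}\label{s1}

Standard and costandard modules over a quasi-hereditary algebra $A$ are
homologically orthogonal, just as projective and simple modules are. This led
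Ovsienko to ask for a derived equivalence between $A$ and $\Ext^*_A(\De,\De)$
which turns the first pair of families into the second. Drozd and Mazorchuk
\cite[Theorem~4.1]{DM} obtained one under four conditions (I)--(IV) on the
tilting, projective and injective (co)resolutions of standard and costandard
modules. They also showed that $\Ext^*_A(\De,\De)$ and $\Ext^*_A(\Na,\Na)$ are
then mutually dual Koszul algebras.

The proof in \cite{DM} describes in turn the filtrations of tilting modules,
the quiver of $A$, and the graded layers of standard modules. From these it
finds the degrees in which standard modules have extensions. The equivalence
then comes from Rickard's theorem \cite{Ric}, in the version for categories
\cite{Ke}, and Koszulity comes from a criterion involving the double Yoneda
category. Madsen \cite{Md2} later gave a second approach, for finite
dimensional algebras with a simple-preserving duality. He regrades $A$ and
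applies his theory of $T$-Koszul duality \cite{Md1}.

Here we work with tilting (co)resolutions only. We give $\De(x)\sh l$ and
$T(x)\sh l$ the \emph{weight} $\he(x)-l$, and check by induction on the height
that maps from standard to tilting modules preserve the weight, while maps
between tilting modules cannot raise it. The first fact gives the degrees of
all extensions between standard modules in one step. So the quiver, the layers
of standard modules, and conditions (III) and (IV) all drop out. The second
fact shows that the relevant tilting coresolutions admit no homotopies. So the
extension algebra acts on the coresolutions themselves, and the equivalence is
a $\Hom$ complex, to which Yoneda's lemma applies. The formula for this functor
also shows that it commutes with the relevant $\Z$-actions, which is what one
needs to identify the product in the Koszul dual.

Several ingredients are known. Induction along a tilting (co)resolution appears
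in \cite[Proposition~3.1]{DM} and \cite[Lemma~2]{Mz}. Parts (i) and (iii) of our
Proposition~\ref{weights} correspond to \cite[Propositions~3.1 and 4.2]{DM}, and
we find the images of costandard and tilting modules essentially as \cite{DM}
does. Computing with linear complexes of tilting modules is the method of
\cite{MO,Mz}. Proposition~\ref{tilt} is the usual d\'evissage of tilting theory,
compare \cite{Ha,Ke}. We read off Koszulity from the extensions between
costandard modules as in \cite[Theorem~4.4]{Md2}; for exceptional collections
this idea goes back to Bondal \cite{Bo}, see also \cite[Theorem~4.64]{FL}. Our
contribution is the shorter route described above. We assume only basic
homological algebra and the general facts on quasi-hereditary categories listed
in Subsection~\ref{s23}.

Section~\ref{s2} fixes the setting, Section~\ref{s3} contains the computation
with weights, and Section~\ref{s4} states and proves the theorem. Our statement
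spells out two points which are tacit in \cite{DM}: the equivalence of
\emph{unbounded} derived categories requires standard modules to be perfect
(this is automatic for algebras), and the Koszul dual is formed with right
modules. Section~\ref{s5} treats the case of algebras and shows that neither
point can be omitted.

\section{Generalities}\label{s2}

\subsection{Graded categories and their coverings}\label{s21}

Categories are small and linear over an algebraically closed field $\kk$. Left
and right modules over $\kC$ are covariant and contravariant functors to vector
spaces. The representable ones are $\kC^x=\kC(x,-)$ and $\kC_x=\kC(-,x)$. A
module $M$ is \emph{finite dimensional} if $\bigoplus_xM(x)$ is, and $\kC$ is
\emph{bounded} if all $\kC^x$ and $\kC_x$ are finite dimensional. We write
$\kD\kC$ for the derived category of all left modules. Its subcategory
$\kD\per\kC$ of \emph{perfect} objects consists, up to isomorphism, of the
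bounded complexes of finitely generated projectives; these are exactly the
compact objects.

If $\kC$ is $\Z$-graded, $\kD_{gr}\kC$ is the derived category of graded
modules, and $\kD^{\mathrm{fd}}_{gr}\kC$ is the full subcategory of complexes
with finite dimensional total cohomology. The shifts are $M\sh l_i=M_{i+l}$ and
$M[n]^k=M^{k+n}$. Morphisms of graded modules have degree zero, and $\Hom$ is
taken in the derived category. The \emph{graded Yoneda category} of a family of
graded modules $M(x)$ has the indices $x$ as objects. Its morphisms $x\to y$ of
bidegree $(n,m)$ are the $\alpha\in\Hom(M(x),M(y)\sh m[n])$, and the product is
$\beta\alpha=\beta\sh m[n]\circ\alpha$. We call $m$ the \emph{internal} degree.

The \emph{covering} $\widetilde\kC$ of a $\Z$-graded category $\kC$ has objects
$(x,l)$, $l\in\Z$, and
\[
\widetilde\kC((x,l),(y,l'))=\kC(x,y)_{l'-l}.
\]
The group $\Z$ acts freely on it by translating $l$. The quotient
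$\widetilde\kC/\Z$, whose morphism spaces are
$\bigoplus_m\widetilde\kC((x,0),(y,m))$, is $\kC$. A right
$\widetilde\kC$-module $N$ is the same thing as a graded right $\kC$-module,
via $N(x)_j=N(x,-j)$.

\subsection{Koszul categories}\label{s22}

A grading of $\kC$ is \emph{positive} if there are no negative degrees and the
degree zero part has the identity morphisms as a basis. In this case let
$L(x)=\tp\kC_x$ be the one-dimensional right module at $x$, placed in degree
zero. We call $\kC$ \emph{Koszul} if each $L(x)$ has a graded projective
resolution whose $i$-th term is generated in degree $i$. The \emph{Koszul dual}
$\kC^!$ is given by $\kC^!(x,y)_i=\Ext^i(L(x),L(y))$, with ungraded extensions
and the Yoneda product. Vector space duality identifies the extensions between
simple right modules with those between simple left modules, taken in the
opposite direction. Thus $\kC\op$ is Koszul whenever $\kC$ is (compare
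\cite[Section~2.2]{BGS}), and $(\kC\op)^!\simeq(\kC^!)\op$.

\subsection{Quasi-hereditary categories}\label{s23}

From now on $\kA$ is a bounded, positively graded category with a height
function $\he$ from its objects to $\{0,1,2,\dots\}$. Its simple left modules
are denoted by $S(x)$. The \emph{standard} module $\De(x)$ is the largest
quotient of $\kA^x$ without composition factors of height above $\he(x)$. The
\emph{costandard} module $\Na(x)$ is the dual of the standard $\kA\op$-module.
We assume that $\kA$ is \emph{quasi-hereditary}: the composition factors of the
radical of $\De(x)$ have height below $\he(x)$, and each $\kA^x$ is filtered by
standard modules.

We use the following general facts, see \cite{DR,Rin}, and \cite{MO} for the
gradings. Their usual proofs apply to bounded categories, and they belong to the
setting of \cite[Subsection~2.5]{DM} as well.
\begin{enumerate}
\item[(Q1)] $\Hom(\De(x),\Na(y)\sh m[n])$ is $\kk$ if $x=y$ and $m=n=0$, and is
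zero otherwise.
\item[(Q2)] For each $x$ there is an indecomposable finite dimensional graded
\emph{tilting} module $T(x)$, which has both a standard and a costandard
filtration, with maps $\De(x)\hookrightarrow T(x)\twoheadrightarrow\Na(x)$.
Apart from one copy of $S(x)$, its composition factors have height below
$\he(x)$. The two maps begin the minimal tilting coresolution
$\kT^\bullet(\De(x))$ and the minimal tilting resolution $\kT^\bullet(\Na(x))$.
\end{enumerate}
These have two immediate consequences. The first follows from (Q1) by induction
on the lengths of the complexes, as in \cite[Lemma~III.2.1]{Ha}. The second
holds because, by induction on the height, every $S(x)$ lies in the subcategory
in question.
\begin{enumerate}
\item[(Q3)] Let $M$ be a bounded complex of modules with standard filtrations,
and $N$ a bounded complex of modules with costandard filtrations. Then
$\Hom(M,N)$ is the space of chain maps modulo homotopy.
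\item[(Q4)] The modules $\De(x)\sh l$ generate $\Df$ as a triangulated category,
and so do the modules $\Na(x)\sh l$.
\end{enumerate}

The first two conditions of \cite{DM} require, for all $x$ and all $k\ge0$, that
\begin{enumerate}
\item[(I)] $\kT^k(\De(x))$ is a finite sum of modules $T(y)\sh k$ with
$\he(y)=\he(x)-k$;
\item[(II)] $\kT^{-k}(\Na(x))$ is a finite sum of modules $T(y)\sh{-k}$ with
$\he(y)=\he(x)-k$.
\end{enumerate}
Both complexes are then bounded. Condition (III) asks that the $k$-th term of
the minimal projective resolution of $\De(x)$ be a sum of modules $\kA^y\sh{-k}$
with $\he(y)=\he(x)+k$, and (IV) is its dual. We do not assume these two.

The graded vector space duality $D$ between finite dimensional modules over
$\kA$ and $\kA\op$ reverses both shifts, exchanges $\De(x)$ with $\Na(x)$, and
preserves $T(x)$. Hence $\kA\op$ satisfies (I) and (II) if $\kA$ does.

\subsection{Tilting without homotopies}\label{s24}

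\begin{proposition}\label{tilt}
Let $\kX$ be a set of complexes which generates $\Df$ as a triangulated
category, viewed as a full subcategory. Suppose that, for all $X,Y\in\kX$,
\begin{enumerate}[(a)]
\item $\Hom(X,Y[i])=0$ for $i\ne0$;
\item each element of $\Hom(X,Y)$ is represented by exactly one chain map.
\end{enumerate}
For a complex $M$ let $I_M$ be a homotopically injective resolution \cite{Sp},
and put $FM(X)=\Hom^\bullet(X,I_M)$, the total complex of module homomorphisms.
Then $F\colon\Dg\to\kD\kX\op$ is a triangle functor with
\begin{equation}\label{coh}
H^i(FM)=\Hom(-,M[i])|_{\kX}.
\end{equation}
It sends $X$ to $\kX_X$ and restricts to an equivalence $\Df\to\kD\per\kX\op$.
It is itself an equivalence if and only if all standard modules are perfect.
\end{proposition}

\begin{proof}
By (b), composition with chain maps makes $FM$ a complex of right
$\kX$-modules. Formula \eqref{coh} holds by the choice of $I_M$, and together
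with (a) it gives $FX\simeq\kX_X$. By Yoneda's lemma, evaluation at $1_X$ is a
bijection
\[
\Hom(FX,FM)\longrightarrow H^0(FM)(X)=\Hom(X,M),
\]
and it sends $Ff$ to $f$. The objects $Y$ such that $F$ is bijective on
$\Hom(Y,M)$ for all $M$ form a triangulated subcategory. It contains $\kX$, and
hence $\Df$. So $F$ identifies $\Df$ with the triangulated subcategory generated
by the $\kX_X$. This is $\kD\per\kX\op$, because idempotents split in $\Df$.

If the standard modules are perfect, all $X\in\kX$ are compact by (Q4). Then $F$
preserves direct sums by \eqref{coh}, so the above subcategory of objects $Y$ is
closed under direct sums. It contains all $\kA^x\sh l$, and therefore equals
$\Dg$. The image of $F$ is then triangulated, closed under direct sums, and
contains all $\kX_X$, so it is $\kD\kX\op$. Conversely, an equivalence reflects
compactness, and $F\De(x)$ is compact.
\end{proof}

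\section{Weights in quasi-hereditary categories satisfying (I) and (II)}\label{s3}

In this section and the next, $\kA$ satisfies (I) and (II). The \emph{weight} of
$\De(x)\sh l$ and of $T(x)\sh l$ is the integer $w=\he(x)-l$. We say that a
direct sum has a given weight if all its summands do. The two conditions imply
that
\begin{equation}\label{terms}
\kT^k(\De(x))\sh l\ \text{ has weight } w-2k,\qquad
\kT^{-k}(\Na(x))\sh l\ \text{ has weight } w.
\end{equation}

\begin{proposition}\label{weights}
Put $w=\he(x)-l$ and $w'=\he(y)-l'$.
\begin{enumerate}[(i)]
\item If $\Hom(\De(x)\sh l,T(y)\sh{l'})\ne0$, then $w'=w$.
\item If $\Hom(T(x)\sh l,T(y)\sh{l'})\ne0$, then $w'\le w$.
\item If $\Hom(\De(x)\sh l,\De(y)\sh{l'}[n])\ne0$, then $w'=w+2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use induction on $\he(y)$. By (Q3), the exact complex
$\kT^\bullet(\Na(y))\sh{l'}\to\Na(y)\sh{l'}$ remains exact under
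$\Hom(\De(x)\sh l,-)$. So a nonzero map to $T(y)\sh{l'}$ either has nonzero
image in $\Na(y)\sh{l'}$, or lifts to $\kT^{-1}(\Na(y))\sh{l'}$. In the first
case $(x,l)=(y,l')$ by (Q1). In the second case the induction hypothesis
applies, since the summands of this module have height $\he(y)-1$ and weight
$w'$.

(ii) We use induction on $\he(x)$. By (Q3) again, a nonzero map either is
nonzero on $\De(x)\sh l$, or factors through $\kT^1(\De(x))\sh l$. In the first
case $w'=w$ by (i). In the second case $w'\le w-2$ by induction.

(iii) By (Q3), the space in question is a subquotient of
$\Hom(\De(x)\sh l,\kT^n(\De(y))\sh{l'})$. Now (i) and \eqref{terms} give
$w=w'-2n$.
\end{proof}

Let $\kE$ and $\kE'$ be the graded Yoneda categories of the $\De(x)$ and of the
$\Na(x)$ respectively. A morphism of bidegree $(n,m)$ in either of them is given
the \emph{total degree} $2n+m$.

\begin{corollary}\label{pos}
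All of $\kE(x,y)$ has total degree $\he(y)-\he(x)$. The total grading of $\kE$
is positive, and the modules $\kE_y$ are finite dimensional.
\end{corollary}

\begin{proof}
The first claim is Proposition~\ref{weights}(iii). By its proof,
$\dim\kE(x,y)$ is at most the multiplicity of $S(x)$ in the finite dimensional
module $\bigoplus_n\kT^n(\De(y))$. By (Q2) and (I), this multiplicity is $1$ for
$x=y$, and is $0$ for every other $x$ with $\he(x)\ge\he(y)$.
\end{proof}

\section{Main theorem}\label{s4}

As in \cite{DM}, put
\begin{align*}
\ka(x,l)&=\lfloor(\he(x)-l)/2\rfloor,&
\De(x,l)&=\De(x)\sh l[\ka(x,l)],\\
\tka(x,l)&=\lfloor(-\he(x)-l)/2\rfloor=\ka(x,l)-\he(x),&
\Na(x,l)&=\Na(x)\sh l[\tka(x,l)],
\end{align*}
and $T(x,l)=T(x)\sh l[\ka(x,l)]$. Let $\kB$ and $\kB'$ be the full subcategories
of $\Dg$ on the $\De(x,l)$ and on the $\Na(x,l)$. Nonzero morphisms in $\kB$
cannot decrease $\ka$, so the morphisms which change $\ka$ form an ideal. The
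quotient by this ideal is denoted by $\kB\ver$. Using $\tka$ we obtain
$(\kB')\ver$ in the same way.

\begin{theorem}[Drozd--Mazorchuk]\label{mt}
Let $\kA$ be a bounded, positively graded, quasi-hereditary category which
satisfies {\rm(I)} and {\rm(II)}.
\begin{enumerate}[(i)]
\item There is a triangle functor $F\colon\Dg\to\kD\kB\op$ such that
\begin{enumerate}[(a)]
\item $F\De(x,l)\simeq\kB_{\De(x,l)}$;
\item $F\Na(x,l)\simeq\tp\kB_{\De(x,l)}[-\he(x)]$;
\item $FT(x,l)\simeq\kB\ver_{\De(x,l)}$.
\end{enumerate}
It always restricts to an equivalence $\Df\to\kD\per\kB\op$. It is itself an
equivalence exactly when the standard modules are perfect, for instance when
$\kA$ has finitely many objects.
\item The grading of $\kB$ by the degree of extensions is natural, with
$\deg\De(x,l)=\ka(x,l)$. That is, every morphism $\De(x,l)\to\De(y,l')$ has
degree $\ka(y,l')-\ka(x,l)$.
\item The group $\Z$ acts on the graded category $\kB$ by
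$n\cdot\De(x,l)=\De(x,l+n)$, and $\kB/\Z\simeq\kE$ as $\Z^2$-graded categories.
\item Statements {\rm(ii)} and {\rm(iii)}, and statement {\rm(i)} with property
{\rm(a)}, hold for $\kB',\Na,\tka,\kE'$ in place of $\kB,\De,\ka,\kE$. The dual
of the whole of {\rm(i)} holds too: the functor {\rm(i)} for $\kA\op$ takes
values in $\kD\kB'$, and yields a contravariant equivalence
$F'\colon\Df\to\kD\per\kB'$ with
\begin{gather*}
F'\Na(x,l)\simeq(\kB')^{\Na(x,l)},\qquad
F'\De(x,l)\simeq\tp(\kB')^{\Na(x,l)}[-\he(x)],\\
F'\bigl(T(x)\sh l[\tka(x,l)]\bigr)\simeq\bigl((\kB')\ver\bigr)^{\Na(x,l)}.
\end{gather*}
\item The categories $\kB/\Z$ and $\kB'/\Z$ are Koszul for the total grading.
\item Each of them is isomorphic, as a graded category, to the Koszul dual of
the other.
\end{enumerate}
\end{theorem}

We first check the two hypotheses of Proposition~\ref{tilt}. Let
$\widetilde\kE$ be the covering of $\kE$ for the internal grading.

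\begin{proposition}\label{cover}
The space $\Hom(\De(x,l),\De(y,l')[i])$ is zero unless $i=0$ and
$\he(x)-l\equiv\he(y)-l'\pmod2$. There is an isomorphism
$\widetilde\kE\simeq\kB$ which sends $(x,l)$ to $\De(x,l)$ and a morphism
$\alpha$ starting at $(x,l)$ to $\alpha\sh l[\ka(x,l)]$.
\end{proposition}

\begin{proof}
The shift $\sh l[\ka(x,l)]$ identifies $\kE(x,y)_{(n,l'-l)}$ with the given
space, where $n=\ka(y,l')-\ka(x,l)+i$. If this space is nonzero, then
$\he(y)-l'=\he(x)-l+2n$ by Proposition~\ref{weights}(iii). This gives the
congruence. It also gives $\ka(y,l')=\ka(x,l)+n$, that is, $i=0$. Therefore
$\kB(\De(x,l),\De(y,l'))$ is the whole component of $\kE(x,y)$ of internal degree
$l'-l$. Composition is preserved by the definition of the product in $\kE$.
\end{proof}

This isomorphism sends an extension of degree $n$ to a morphism which raises
$\ka$ by $n$. Transporting the action of $\Z$ from $\widetilde\kE$ to $\kB$, we
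obtain statements (ii) and (iii). From now on we regard right $\kB$-modules as
internally graded right $\kE$-modules, so that $\tp\kB_{\De(x,l)}=L(x)\sh l$.

\begin{proposition}\label{strict}
Represent $\De(x,l)$ by the complex
$X(x,l)=\kT^\bullet(\De(x))\sh l[\ka(x,l)]$. Then every morphism of $\kB$ is
represented by exactly one chain map.
\end{proposition}

\begin{proof}
By (Q3), it is enough to show that all homotopies vanish. By \eqref{terms}, the
$k$-th term of any $X(x,l)$ has weight $-2k$ or $1-2k$. So the $k$-th component
of a homotopy goes from weight at most $1-2k$ to weight at least $2-2k$. It is
zero by Proposition~\ref{weights}(ii).
\end{proof}

\noindent\emph{Proof of {\rm(i)}.}
By (Q4) and the last two propositions, Proposition~\ref{tilt} applies to the
complexes $X(x,l)$. This gives $F$ with all the required properties except (b)
and (c), and these we read off from \eqref{coh}.

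By (Q1), the space $\Hom(\De(y,l'),\Na(x,l)[i])$ is $\kk$ for $(y,l')=(x,l)$ and
$i=\he(x)$, and is zero otherwise. This is (b).

By (Q3), the space $\Hom(\De(y,l'),T(x,l)[i])$ is zero unless
$\ka(y,l')=\ka(x,l)+i$, in which case it consists of the module maps
$f\colon\De(y)\sh{l'}\to T(x)\sh l$. If $f\ne0$, its source and target have the
same weight by Proposition~\ref{weights}(i), and so $i=0$. The weight of
$\kT^1(\De(x))\sh l$ is smaller by $2$. Hence $f$ becomes zero there, and its
image lies in $\De(x)\sh l$. It follows that $FT(x,l)$ is a module supported on
the objects with $\ka(y,l')=\ka(x,l)$, and that on these objects the map
$\kB_{\De(x,l)}\to FT(x,l)$ induced by $\De(x)\hookrightarrow T(x)$ is
bijective. This is (c).

\medskip\noindent\emph{Proof of {\rm(iv)}.}
Put $M^*=D(M\sh1)$. We have $-\tka(x,l)=\ka(x,-l-1)$ and
$-\ka(x,l)=\tka(x,-l-1)$. So the duality $*$ sends
\[
\Na(x,l),\quad \De(x,l),\quad T(x)\sh l[\tka(x,l)]
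\]
to the objects $\De(x,-l-1)$, $\Na(x,-l-1)$, $T(x,-l-1)$ for $\kA\op$. In
particular, the categories $\kB$, $\kE$, $\kE'$ of $\kA\op$ are opposite to the
categories $\kB'$, $\kE'$, $\kE$ of $\kA$. Hence (ii), (iii) and
Propositions~\ref{cover} and \ref{strict} hold for $\kB'$, with
$\kT^\bullet(\Na(x))$ in place of $\kT^\bullet(\De(x))$. By (Q4),
Proposition~\ref{tilt} then applies to $\kB'$. Finally, $F'$ is $*$ followed by
the functor (i) for $\kA\op$.

\medskip\noindent\emph{Proof of {\rm(v)}.}
By (i), we have
\[
\Hom(L(x)\sh l,L(y)\sh{l'}[i])\simeq
\Hom(\Na(x,l),\Na(y,l')[i+\he(y)-\he(x)]).
\]
By Proposition~\ref{cover} for $\kB'$, this space is zero unless
\begin{equation}\label{diag}
i=\he(x)-\he(y)\qquad\text{and}\qquad l'-l\equiv i\pmod 2.
\end{equation}
By Corollary~\ref{pos}, $L(x)$ has a minimal projective resolution with finite
dimensional terms. By \eqref{diag}, its $i$-th term involves only modules
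$\kE_y$ with $\he(y)=\he(x)-i$. Thus the entries of its differentials lie in
spaces $\kE(z,y)$ with $\he(y)-\he(z)=1$, and these have total degree $1$. So the
resolution is linear for the total grading, and $\kE$ is Koszul. The same result
for $\kA\op$ shows that $(\kE')\op$, and hence $\kE'$, is Koszul.

\medskip\noindent\emph{Proof of {\rm(vi)}.}
Consider the automorphism $\sigma=\sh2[-1]$ of the category of complexes. It
sends $X(x,l)$ to $X(x,l+2)$ and $\Na(x,l)$ to $\Na(x,l+2)$, and it induces the
action of $2\in\Z$ on $\kB$ and on $\kB'$. Multiplication by $(-1)^k$ in degree
$k$ is an isomorphism $\Hom^\bullet(\sigma X,\sigma I)\simeq\Hom^\bullet(X,I)$,
natural for chain maps in both arguments. By the definition of $F$, it gives an
isomorphism of functors $F\sigma\simeq\sh2F$. Iterating this isomorphism and its
inverse, we get $\eta_j\colon F\sigma^j\simeq\sh{2j}F$ for $j\in\Z$, with
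$\eta_{j+k}=\eta_k\sh{2j}\circ\eta_j$.

Put $N(x)=\Na(x,-\he(x))$, so that $FN(x)\simeq L(x)\sh{-\he(x)}[-\he(x)]$. Then
\begin{align*}
\kE'(x,y)&\simeq\bigoplus_j\Hom(N(x),\sigma^jN(y))\\
&\simeq\bigoplus_j\Hom(FN(x),FN(y)\sh{2j})\\
&\simeq\Ext^{\he(x)-\he(y)}(L(x),L(y))=\kE^!(x,y).
\end{align*}
The first line is Proposition~\ref{cover} for $\kB'$. The second line is the map
$f\mapsto\eta_j\circ Ff$. The third line forgets the internal grading and shifts
by $[\he(x)]$. It is bijective because $L(x)$ is perfect, so that its ungraded
extensions are the sum of the graded ones, and because \eqref{diag} excludes all
the remaining degrees.

Multiply in the two direct sums by $\sigma^j(g)\circ f$ and by
$g\sh{2j}\circ f$ respectively, where $f$ lies in the $j$-th summand. The first
and third isomorphisms then preserve products by definition. So does the second,
since for $g$ in the $k$-th summand the naturality of $\eta_j$ gives
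\[
\eta_{j+k}\circ F(\sigma^j(g)\circ f)
=(\eta_k\circ Fg)\sh{2j}\circ(\eta_j\circ Ff).
\]
By Corollary~\ref{pos} for $\kA\op$, the total degree of $\kE'(x,y)$ is
$\he(x)-\he(y)$. Therefore $\kE^!\simeq\kE'$ as graded categories. For $\kA\op$
this reads $((\kE')\op)^!\simeq\kE\op$, that is, $(\kE')^!\simeq\kE$.
Theorem~\ref{mt} is proved.\qed

\section{An application and two examples}\label{s5}

\subsection{Finite dimensional algebras}

For algebras, the identification $\kB\simeq\widetilde\kE$ lets one state the
answer to Ovsienko's question without auxiliary categories and without
regrading $A$.

\begin{corollary}
Let $A$ be a basic, finite dimensional, positively graded quasi-hereditary
algebra satisfying {\rm(I)} and {\rm(II)}. Give $E=\Ext_A^*(\De,\De)$ the
internal grading. Then the bounded derived categories of finite dimensional
graded left $A$-modules and of finite dimensional graded right $E$-modules are
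equivalent. Up to shifts, standard modules go to indecomposable projective
modules and costandard modules go to simple modules.
\end{corollary}

\begin{proof}
By Corollary~\ref{pos}, $E$ is finite dimensional and directed, so all its finite
dimensional graded modules are perfect. Now apply Theorem~\ref{mt}(i) and
Proposition~\ref{cover}.
\end{proof}

\subsection{Categories with infinitely many objects}

In \cite[Subsection~2.5]{DM} the standard modules are taken to be perfect, and
then Theorem~\ref{mt}(i) gives the equivalence of unbounded derived categories
stated there. Perfectness follows by descending induction whenever $\he$ is
bounded. It does not follow from (I)--(IV) in general.

Indeed, let $\kA$ be given by the quiver $0\to1\to2\to\cdots$, with arrows of
degree $1$, all paths of length two equal to zero, and $\he(n)=n$. Then
$\De(n)=S(n)$, and $\Na(n)=T(n)$ is injective. The exact sequences
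\begin{gather*}
0\to S(n)\to T(n)\to T(n-1)\sh1\to\dots\to T(0)\sh n\to0,\\
\dots\to\kA^{n+2}\sh{-2}\to\kA^{n+1}\sh{-1}\to\kA^n\to S(n)\to0
\end{gather*}
show that (I)--(IV) hold and that $\De(n)$ is not compact. So no equivalence
$\Dg\to\kD\kB\op$ can have property (a).

In this example $\kE$ is not bounded. However, $\kE$ is always weakly bounded in
the sense of \cite[Remark~2.4]{DM}: only finitely many arrows of its quiver end
or start at a given object. For the former, use Corollary~\ref{pos}. For the
latter, note that arrows have total degree $1$ by Koszulity, so by (I) and (Q2)
they are extensions of degree $n\le1$. Since $\kA$ is bounded,
$\bigoplus_y\Ext^n(\De(x),\De(y))$ is finite dimensional for fixed $x$ and $n$.
By duality $\kE'$ is weakly bounded too, so both categories are Koszul in the
sense used in \cite{DM}.

\subsection{Left and right Koszul duals}

If the Koszul dual is formed with simple left modules, Theorem~\ref{mt}(vi) says
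that the dual of $\kB/\Z$ is $(\kB'/\Z)\op$. The opposite cannot be dropped. Let
$\kA$ be the path category of $\bullet\to\bullet\leftarrow\bullet$, with the sink
of height $0$ and the sources of height $1$. Here standard and tilting modules
are projective, costandard modules are simple, and (I)--(IV) hold. We have
$\kE\simeq\kA\op$ and $\kE'\simeq\kA$. The Yoneda category of the simple left
$\kE$-modules is $\kA\op$, which is not isomorphic to $\kA$.

\end{document}
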